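\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathscr T}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ed}{\e^\delta}
\newcommand{\eM}{\e_{\mathscr M}}
\newcommand{\ph}{\varphi}
\newcommand{\phd}{\ph^\delta}
\newcommand{\ud}{u^\delta}
\newcommand{\Sd}{\Sigma^\delta}
\newcommand{\Id}{\mathsf i}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent{\sf Step #1.}}

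\title[Elasto-dielectrics with rough microstructure]{Sharp conditions for the homogenization of elasto-dielectrics with rough microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study elasto-dielectrics with oscillating space charges and periodic coefficients that are merely bounded and measurable. We give a condition on the cell problems that is necessary and sufficient for homogenization, and we obtain the optimal rate of convergence under that condition alone. This covers Lipschitz inclusions, as well as every planar microstructure of dielectric contrast less than $4$. We also show that, for finite energy displacements, $L^4$-integrability of the classical corrector fields is the right criterion in uncharged planar media, but not in charged planar media or in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

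A soft dielectric deforms under an electric field, and its response can be greatly modified by dispersing particles and trapping charges in it. Actual particles have edges and corners, and they may touch. The electric field is then unbounded. Since the stress it generates is quadratic in the field, it is not clear that such a composite has an effective behavior.

For small deformations and moderate fields, the electric potential $\phd$ and the displacement $\ud$ of a body $\Om\subset\R^N$, $N\ge2$, with a microstructure of period $\delta$ satisfy
\begin{equation}\label{eq.system}
\left\{\begin{array}{l}
\dvg\ed\nabla\phd=\frac1\delta\, g(\frac x\delta)f(x),\\[2mm]
\dvg(L^\delta\nabla\ud+\Sd)=0,\qquad \Sd:=M^\delta(\nabla\phd\otimes\nabla\phd),\\[2mm]
\phd=\phi,\quad \ud=0\quad\mbox{on }\partial\Om.
\end{array}\right.
\end{equation}
The permittivity $\e$, the elasticity $L$, the electrostriction $M$ and the charge density $g$ are defined on the unit torus $\T$, and $g$ has zero mean.

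Tian, Tevet-Deree, deBotton and Bhattacharya \cite{TTBB} homogenized \eqref{eq.system} for $g=0$, assuming that $\nabla\phd$ is bounded in $L^4$. Charges were treated formally in \cite{LLP}. Francfort, Gloria and Lopez-Pamies \cite[Theorems 3.2 and 4.1]{FGL} proved an $L^q$ corrector result for all $q<\infty$ and deduced the weak $H^1$-convergence of $\ud$, without a rate. They assume that $\e$ is piecewise constant with $C^{1,\alpha}$ inclusions kept away from $\partial\Om$. Dang, Gorb and Jim\'enez Bola\~nos then obtained an $L^\infty$ bound on the field for piecewise H\"older $\e$ \cite{DGJ1}. They also treated measurable, nonlinear dielectric laws, without oscillating charges and for piecewise H\"older $L$ \cite{DGJ2}. Each of these results postulates either a uniform bound or piecewise smoothness of one of the tensors.

This paper identifies what is really needed. Let $L^\infty_0$ be the space of bounded functions on $\T$ with zero mean. To a charge $g\in L^\infty_0$ and a force $b\in(L^\infty_0)^N$ we associate the solutions in $H^1(\T)$, with zero mean, of
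\[\dvg\e\nabla\theta_g=g,\qquad \dvg L\nabla\Theta_b=b.\]
The relevant conditions are
\begin{gather}
\nabla\theta_g\in L^q(\T)\quad\mbox{for every }g,\tag{R$_q$}\\
M(\nabla\theta_g\otimes\nabla\theta_g)\cdot\nabla\Theta_b\in L^1(\T)\quad\mbox{for every }g\mbox{ and }b.\tag{W}
\end{gather}
They are qualitative and do not involve $\delta$ or $\Om$. Condition (W) says that the electrostrictive stress does finite work on the cell. It follows from (R$_4$).

Our first aim concerns the electric field. After the estimates of Section \ref{sec.two}, we show in Section \ref{sec.imp} that the $L^q$ corrector result holds if and only if (R$_q$) does. For $f\in H^2$ the rate is $\delta^{1/q}$, which is optimal.

Our second and main aim is the coupled system, addressed in Section \ref{sec.hom}. We prove that (W) is necessary for $\ud$ to exist for all data, in the sense of transposition, at even one value of $\delta$. We also prove that it is sufficient for homogenization, with the optimal estimate
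\[\|\ud-u\|_{L^1(\Om)}\le C\delta\qquad(f\in H^2).\]
Convergence holds weakly in $H^1$ for all $L$ and $M$ if and only if (R$_4$) holds. Section \ref{sec.ex} checks these conditions for Lipschitz inclusions and for planar media of contrast less than $4$, and shows that they can fail.

Lastly, one would like to test only the $N+1$ correctors that enter the effective tensors. We show in Section \ref{sec.cl} that this is legitimate for uncharged planar media, thanks to a pointwise bound on the field. We give counterexamples for charged planar media and for uncharged media in dimension three.

As in \cite{FGL}, the medium is modified in a boundary layer of width $O(\delta)$. The appendix shows that this cannot be avoided for inclusions with corners, but that it is unnecessary for two phases with a $C^1$ interface. In particular it can be dropped from \cite[Theorem 4.1]{FGL}.

As for notation, $Y=(-\frac12,\frac12)^N$, and functions on $\T$ are viewed as $Y$-periodic functions. For such a function, $\zeta^\delta(x):=\zeta(x/\delta)$ unless stated otherwise. A dot is the Euclidean product of vectors or matrices, $\odot$ is the symmetrized tensor product, and $\Id$ is the identity matrix. For a ball or cube $B$, $tB$ is its concentric dilate. The constants $c,C>0$ never depend on $\delta$.

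\section{Two-scale estimates}\label{sec.two}

Throughout, $\e$, $L$ and $M$ are bounded and measurable. The matrix $\e$ is symmetric, with $\gamma\Id\le\e\le\beta\Id$ and $\gamma>0$. The tensors $L$ and $M$ map symmetric matrices to symmetric matrices, and $L$ is symmetric and uniformly positive definite; it acts on $\nabla u$ through its symmetric part. The domain $\Om$ is bounded and of class $C^2$. By \emph{data} we mean
\begin{equation}\label{hyp.data}
g\in L^\infty_0,\qquad f\in W^{1,s}(\Om),\qquad \phi\in W^{2,s}(\Om),
\end{equation}
where $s\in(N,\infty)$ is fixed.

Set $\lambda:=2\sqrt N$ and $d(x):=\operatorname{dist}(x,\R^N\setminus\Om)$. A cell is a cube $Q=x_Q+\delta Y$ with $x_Q\in\delta\Z^N$. It is \emph{interior} if $d(x_Q)\ge4\lambda\delta$. We always take $\delta$ small, so that such cells exist, and $\sum_Q$ is a sum over interior cells. The union of their closures is $\Om_\delta$, and $\Gamma_\delta:=\Om\setminus\Om_\delta$ meets $O(\delta^{1-N})$ cells. By Morrey's inequality,
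\begin{equation}\label{eq.morrey}
\sum_Q|Q|\,(\osc_{3Q}k)^2\le C\delta^2\|\nabla k\|^2_{L^s(\Om)},\qquad k\in W^{1,s}(\Om).
\end{equation}

We always take $L^\delta=L(x/\delta)$. For the other tensors we adopt either of two conventions.
\begin{itemize}
\item[(P)] \emph{Particulate media.} Here $\e$ equals a constant $\eM$ near $\partial Y$. We set $\ed=\eM$ in the cells not contained in $\Om$ and, optionally, in other cells within distance $\lambda\delta$ of $\partial\Om$. Elsewhere $\ed=\e(x/\delta)$. Further, $M^\delta=M(x/\delta)$ and $D_\delta:=\Om$.
\item[(G)] \emph{General media.} Here $\ed=\e(x/\delta)$, while $M^\delta=M(x/\delta)$ in $D_\delta:=\Om_\delta$ and $M^\delta=0$ in $\Gamma_\delta$.
\end{itemize}
Convention (P) is that of \cite[Remark 2.5]{FGL}, now with arbitrary particles.

Let $A$ stand for $\e$ or $L$, and put $\A:=\dvg A\nabla$. Let $(\pi_j)_{j\ge1}$ be the canonical basis of linear functions, scalar for $\e$ and vector-valued for $L$. The correctors $\chi_j\in H^1(\T)$ have zero mean and are such that $w_j:=\pi_j+\chi_j$ solves $\A w_j=0$. The homogenized tensor is given by $A^h\nabla\pi_j=\int_\T A\nabla w_j$.

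We need to treat both equations, as well as their adjoints. So consider
\begin{equation}\label{eq.gen}
\dvg(A^\delta\nabla p^\delta+c_0S^\delta)=F\ \mbox{ in }\Om,\qquad p^\delta=\Phi\ \mbox{ on }\partial\Om,
\end{equation}
with $S\in L^2(\T)$, $c_0\in W^{1,s}(\Om)$, $F\in L^s(\Om)$ and $\Phi\in W^{2,s}(\Om)$. Let $w_0=\chi_0\in H^1(\T)$ be the solution with zero mean of $\dvg(A\nabla\chi_0+S)=0$, and set $S^h:=\int_\T(A\nabla\chi_0+S)$. Let $p\in W^{2,s}(\Om)$ solve $\dvg(A^h\nabla p+c_0S^h)=F$ with $p=\Phi$ on $\partial\Om$, and write $\nabla p=\sum_{j\ge1}c_j\nabla\pi_j$. For an interior cell $Q$ and $y\in3Y$, define
\begin{equation}\label{eq.blow}
p_Q(y):=\frac1\delta\, p^\delta(x_Q+\delta y),\qquad \bar p_Q:=\sum_{j\ge0}c_j(x_Q)w_j,\qquad r_Q:=p_Q-\bar p_Q.
\end{equation}
The next lemma is a variant of the classical two-scale expansion and duality estimates; see \cite{Suslina} and \cite[Chapter 3]{Shen}.

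\begin{lemma}\label{lem.two}
For all $k\in W^{1,s}(\Om)$ and $T\in L^2(3Y)$,
\begin{gather}
\|\nabla p^\delta\|^2_{L^2(\Gamma_\delta)}+\sum_Q|Q|\,\|\nabla r_Q\|^2_{L^2(3Y)}\le C\delta,\label{eq.strong}\\
\Big|\sum_Q|Q|\,k(x_Q)\int_{3Y}T\cdot\nabla r_Q\,dy\Big|\le C\delta\,\|k\|_{W^{1,s}}\|T\|_{L^2}.\label{eq.weak}
\end{gather}
The constant depends on $S,c_0,F,\Phi$ only through bounds on their norms.
\end{lemma}

\begin{proof}
\step1 The fields $q_j:=A\nabla w_j-A^h\nabla\pi_j$ and $q_0:=A\nabla\chi_0+S-S^h$ are divergence free and have zero mean. Hence $q_j=\dvg\sigma_j$, where $\sigma_j\in H^1(\T)$ is the skew-symmetric field
\[(\sigma_j)_{il}:=\partial_l\triangle^{-1}(q_j)_i-\partial_i\triangle^{-1}(q_j)_l.\]
If $A=L$, this is done row by row. Take a cut-off $\eta$ with $\eta=0$ on $\{d\le2\lambda\delta\}$, $\eta=1$ on $\Om':=\{d>3\lambda\delta\}$ and $|\nabla\eta|\le C/\delta$. Set
\[\hat p:=p+\delta\eta\sum_{j\ge0}c_j\chi_j^\delta,\qquad z:=p^\delta-\hat p\in H^1_0(\Om),\]
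and define $R$ by
\[A^\delta\nabla\hat p+c_0S^\delta=A^h\nabla p+c_0S^h+\dvg\Big(\delta\eta\sum_{j\ge0}c_j\sigma_j^\delta\Big)+R.\]
The third term on the right is divergence free, so that
\begin{equation}\label{eq.z}
\dvg(A^\delta\nabla z+R)=0\quad\mbox{in }\Om.
\end{equation}
The $c_j$ are bounded, and in $\Om'$ the terms of order one cancel. Thus, for some $h$ bounded in $L^2(\T)$,
\begin{equation}\label{eq.R}
|R|\le C\delta\sum_{j\ge0}(|\chi_j^\delta|+|\sigma_j^\delta|)|\nabla c_j|+\mathbf 1_{\Om\setminus\Om'}\,h^\delta.
\end{equation}
Since $H^1(\T)\subset L^{2s/(s-2)}(\T)$, H\"older's inequality gives
\begin{equation}\label{eq.res}
\Big|\int_\Om A^\delta\nabla z\cdot\nabla\zeta\Big|\le C\delta\|\nabla\zeta\|_{L^2(\Om)}+C\delta^{1/2}\|\nabla\zeta\|_{L^2(\Gamma_\delta)},\qquad\zeta\in H^1_0(\Om).
\end{equation}
Taking $\zeta=z$, and using Korn's inequality if $A=L$, we get $\|\nabla z\|_{L^2}\le C\delta^{1/2}$. Since $\|\nabla\hat p\|_{L^2(\Gamma_\delta)}\le C\delta^{1/2}$, this bounds the first term in \eqref{eq.strong}. With $x=x_Q+\delta y$,
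\[\nabla r_Q(y)-\nabla z(x)=\sum_{j\ge0}\big[(c_j(x)-c_j(x_Q))\nabla w_j(y)+\delta\chi_j(y)\otimes\nabla c_j(x)\big].\]
So \eqref{eq.morrey} yields
\begin{equation}\label{eq.rz}
\sum_Q|Q|\,\|\nabla r_Q-\nabla z(x_Q+\delta\,\cdot)\|^2_{L^2(3Y)}\le C\delta^2,
\end{equation}
and \eqref{eq.strong} follows.

\step2 Let $k$ and $T$ have unit norm. Extend $T$ by zero and put $T_\#:=\sum_{n\in\Z^N}T(\cdot+n)$. By \eqref{eq.rz} and \eqref{eq.morrey}, the sum in \eqref{eq.weak} equals
\[\sum_Q\int_{3Q}k(x)\,T\big(\tfrac{x-x_Q}\delta\big)\cdot\nabla z\,dx+O(\delta)=\int_\Om k\,T_\#^\delta\cdot\nabla z\,dx+O(\delta).\]
Indeed, the $O(\delta^{1-N})$ cells added in the last expression contribute at most $C\delta^{1/2}\|\nabla z\|_{L^2}$. Let $\zeta\in H^1_0(\Om)$ solve $\dvg(A^\delta\nabla\zeta+kT^\delta_\#)=0$. The last integral is then $-\int_\Om A^\delta\nabla z\cdot\nabla\zeta$. Now $\zeta$ is bounded in $H^1$ and solves a problem of the form \eqref{eq.gen}, so $\|\nabla\zeta\|_{L^2(\Gamma_\delta)}\le C\delta^{1/2}$ by Step 1. We conclude with \eqref{eq.res}.
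\end{proof}

From now on $\chi_j$, $w_j$, $c_j$ and the functions in \eqref{eq.blow} refer to the dielectric problem. Following \cite{FGL}, we introduce the bounded field $\tau:=\nabla\triangle^{-1}g$. Then $\phd$ solves \eqref{eq.gen} with
\[S=-\tau,\qquad c_0=f,\qquad F=-\tau^\delta\cdot\nabla f,\qquad\Phi=\phi.\]
Here $w_0=\theta_g$ and $S^h=-a$, where $a:=-\int_\T\e\nabla\theta_g$. The function $p$, which we call $\bar\ph$, depends on $\delta$ through $F$ but is bounded in $W^{2,s}(\Om)$. The homogenized potential $\ph$ and the corrected field are defined by
\begin{gather*}
\dvg(\e^h\nabla\ph-af)=0\ \mbox{ in }\Om,\qquad\ph=\phi\ \mbox{ on }\partial\Om,\\
E(x,y):=\sum_{j=1}^N\partial_j\ph(x)\nabla w_j(y)+f(x)\nabla\theta_g(y),\qquad E^\delta(x):=E(x,\tfrac x\delta).
\end{gather*}
By the energy estimate,
\begin{equation}\label{eq.rho}
\|\nabla(\bar\ph-\ph)\|_{L^2(\Om)}\le C\rho_\delta,\qquad\rho_\delta:=\delta+\|\tau^\delta\cdot\nabla f\|_{H^{-1}(\Om)}.
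\end{equation}
Now $\tau^\delta\cdot\nabla f\rightharpoonup0$ in $L^2$, and $\tau^\delta=\delta\nabla[(\triangle^{-1}g)^\delta]$ can be integrated by parts. Hence
\begin{equation}\label{eq.rate}
\rho_\delta\to0\ \mbox{ always},\qquad\rho_\delta\le C\delta\ \mbox{ if }f\in H^2(\Om)\mbox{ or }g=0.
\end{equation}

We also need a bound in each cell separately, of the kind introduced by Avellaneda and Lin \cite{AL}. The maximum principle gives a short proof that accommodates both the charges and the boundary layer.

By the De Giorgi--Nash theorem the $\chi_j$, $j\ge0$, are H\"older continuous. Caccioppoli's inequality then gives $\int_B|q_j|\le Cr^{N-1+\alpha}$ on balls of radius $r\le1$, for some $\alpha>0$. The kernel of $\nabla\triangle^{-1}$ is $O(|y|^{1-N})$, so the $\sigma_j$ are bounded, and \eqref{eq.R} gives $\|R\|_{L^s(\Om')}\le C\delta$. Put $\psi:=\phd-\bar\ph\in H^1_0(\Om)$. This function is bounded, and $|\psi-z|\le C\delta$. The weak maximum principle \cite[Theorem 8.16]{GT}, applied to \eqref{eq.z} in $\Om'$, yields
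\[\sup_\Om|\psi|\le\sup_{\Om\setminus\Om'}|\psi|+C\delta.\]
On the other hand,
\begin{equation}\label{eq.psi}
\dvg\ed\nabla\psi=\delta^{-1}g^\delta f-\dvg\ed\nabla\bar\ph,
\end{equation}
and $\nabla\bar\ph$ is bounded. The boundary H\"older estimate \cite[Theorem 8.27]{GT}, rescaled to balls of radius $n\delta$, gives
\[\sup_{\Om\setminus\Om'}|\psi|\le Cn^{-\alpha}\big(\sup_\Om|\psi|+n^2\delta\big).\]
Fixing $n$ with $Cn^{-\alpha}\le\frac12$, we obtain $\sup_\Om|\psi|\le C\delta$. Caccioppoli's inequality for \eqref{eq.psi} on balls of radius $2\delta$ now gives the following result.

\begin{proposition}\label{prop.lip}
For all data and all $x\in\overline\Om$, $\displaystyle\int_{\Om\cap B_\delta(x)}|\nabla\phd|^2\le C\delta^N$.
\end{proposition}

\section{Sharp corrector result for the dielectrics}\label{sec.imp}

For a bounded open set $O$, let $\X_A(O)$ be the space of $v\in H^1(O)$ with $\A v\in L^\infty(O)$, and put
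\[[v]_O:=\|\nabla v\|_{L^2(O)}+\|\A v\|_{L^\infty(O)},\qquad[v]:=[v]_{3Y}.\]
Since $\A r_Q=g(y)(f(x_Q+\delta y)-f(x_Q))$, the results of Section \ref{sec.two} imply
\begin{equation}\label{eq.cells}
[p_Q]+[\bar p_Q]+[r_Q]\le C,\qquad\sum_Q|Q|[r_Q]^2\le C\delta,\qquad\sum_Q|Q|\,\|\A r_Q\|_{L^\infty}\le C\delta.
\end{equation}

To use (R$_q$) or (W), we must view a local solution as a periodic one with a \emph{bounded} source. Multiplication by a cut-off does not achieve this, because $A$ is rough. The next lemma corrects the cut-off, by a duality argument like that used for Runge approximation \cite{Lax}.

\begin{lemma}\label{lem.cut}
Let $B$ be a ball and $v\in\X_A(3B)$. There is $\tilde v\in H^1(\R^N)$, supported in $\overline{3B}$, such that $\nabla\tilde v=\nabla v$ in $B$ and $\|\A\tilde v\|_{L^\infty(\R^N)}\le C[v]_{3B}$.
\end{lemma}

\begin{proof}
We may assume that $v$ has zero mean. Let $U:=3B\setminus\overline B$, and let $\eta\in C_c^\infty(3B)$ equal $1$ near $\overline B$. Then $\A(\eta v)=\eta\A v+\ell$, where
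\[\ell(\zeta):=\int_U A\nabla v\cdot(\zeta\otimes\nabla\eta)-A(v\otimes\nabla\eta)\cdot\nabla\zeta.\]

\step1 Let $\mathcal H:=\{\zeta\in H^1(U):\A\zeta=0\}$. Take $\hat\eta\in C^\infty_c(U;[0,1])$ equal to $1$ on the support of $\nabla\eta$. For $\zeta\in\mathcal H$, the inequalities of Caccioppoli and H\"older give
\[\|\nabla(\hat\eta^{N+1}\zeta)\|_{L^2}\le C\|\hat\eta^N\zeta\|_{L^2}\le C\|\hat\eta^{N+1}\zeta\|_{L^{2N/(N-1)}}^{N/(N+1)}\|\zeta\|_{L^1(U)}^{1/(N+1)}.\]
By Sobolev's inequality, $\|\hat\eta^{N+1}\zeta\|_{H^1}\le C\|\zeta\|_{L^1(U)}$. Hence $|\ell(\zeta)|\le C[v]_{3B}\|\zeta\|_{L^1(U)}$ on $\mathcal H$. The Hahn--Banach theorem provides $k\in L^\infty(U)$ with $\|k\|_{L^\infty}\le C[v]_{3B}$ and $\ell(\zeta)=\int_Uk\cdot\zeta$ on $\mathcal H$.

\step2 Define $r\in H^1_0(U)$ by
\[-\int_UA\nabla r\cdot\nabla\zeta=\ell(\zeta)-\int_Uk\cdot\zeta,\qquad\zeta\in H^1_0(U).\]
Both sides vanish for $\zeta\in\mathcal H$, so the identity holds on $H^1(U)=H^1_0(U)\oplus\mathcal H$. After extending $r$ and $k$ by zero, this says that $\A r=\ell-k$ in $\R^N$. The function $\tilde v:=\eta v-r$ satisfies $\A\tilde v=\eta\A v+k$, as required.
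\end{proof}

\begin{proposition}\label{prop.loc}
Let $K$ be a compact subset of $O$. Under {\rm(R$_q$)},
\begin{equation}\label{eq.locq}
\|\nabla p\|_{L^q(K)}\le C[p]_O,\qquad p\in\X_\e(O).
\end{equation}
Under {\rm(W)},
\begin{equation}\label{eq.locW}
\int_K|M(\nabla p\odot\nabla p')\cdot\nabla v|\le C[p]_O[p']_O[v]_O,\qquad p,p'\in\X_\e(O),\ v\in\X_L(O).
\end{equation}
\end{proposition}

\begin{proof}
The maps $g\mapsto\nabla\theta_g$ and $b\mapsto\nabla\Theta_b$ are continuous into $L^2$. Under (R$_q$), the closed graph theorem gives $\|\nabla\theta_g\|_{L^q}\le C\|g\|_{L^\infty}$. Under (W), polarization shows that
\[(g,g',b)\mapsto M(\nabla\theta_g\odot\nabla\theta_{g'})\cdot\nabla\Theta_b\]
takes values in $L^1(\T)$. This map is continuous for convergence in measure, so its graph is closed in each variable. It is thus separately continuous into $L^1$, and bounded by the Banach--Steinhaus theorem.

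Cover $K$ by finitely many balls $B$ of radius at most $1/10$ with $3B\subset O$. For each of them, periodize the function $\tilde p$ given by Lemma \ref{lem.cut}. This shows that $\nabla p=\nabla\theta_g$ in $B$ for some $g\in L^\infty_0$ with $\|g\|_{L^\infty}\le C[p]_O$. The same applies to $p'$ and $v$, and both estimates follow.
\end{proof}

Let us describe the boundary layer in case (P). Fix a closed cube $K_0\subset Y$ whose interior contains the support of $\e-\eM$ in $Y$. Let $K_\delta$ be the union of the sets $x_Q+\delta K_0$ over all unmodified cells; these cells lie in $\Om$. If $x\in\Om\setminus K_\delta$, then $\ed=\eM$ in $B_{c\delta}(x)$. We rescale this ball and apply the interior and boundary $W^{2,s}$ estimates for constant coefficients to $\phd-\phi$. With Proposition \ref{prop.lip}, this gives
\begin{equation}\label{eq.matrix}
|\nabla\phd|\le C\quad\mbox{in }\Om\setminus K_\delta.
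\end{equation}

\begin{theorem}\label{thm.Lq}
Let $2<q\le\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] Condition {\rm(R$_q$)} holds.
\item[(b)] For some $\delta$, $\nabla\phd\in L^q(\Om_\delta)$ for all data.
\item[(c)] For all data, $\|\nabla\phd\|_{L^q(D_\delta)}\le C$ and $\|\nabla\phd-E^\delta\|_{L^q(D_\delta)}\le C\rho_\delta^{1/q}$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (c) implies (b).

\step1 Assume (a), with $q<\infty$. By \eqref{eq.locq}, all the $\nabla w_j$ are in $L^q(\T)$, and in each interior cell
\[\Big(\fint_Q|\nabla\phd-E^\delta|^q\Big)^{1/q}\le Ce_Q,\qquad e_Q:=[r_Q]+\osc_Qf+\sup_Q|\nabla\ph-\nabla\bar\ph(x_Q)|.\]
By \eqref{eq.cells}, \eqref{eq.morrey} and \eqref{eq.rho}, $e_Q\le C$ and $\sum_Q|Q|e_Q^2\le C(\delta+\rho_\delta^2)$. Hence $\sum_Q|Q|e_Q^q\le C\rho_\delta$.

In case (P), use \eqref{eq.locq} with $(K,O)=(K_0,Y)$ and Proposition \ref{prop.lip} in the unmodified cells of $\Gamma_\delta$, and \eqref{eq.matrix} elsewhere. This gives $\int_{\Gamma_\delta}(|\nabla\phd|^q+|E^\delta|^q)\le C\delta$, and (c) follows. For $q=\infty$, (c) only asserts boundedness, which the same local estimates provide.

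\step2 Assume (b). Take $g_0\in L^\infty_0$, an interior cell $Q$, and a ball $B$ of radius $1/10$ centered in $\overline Y$. Write $y=(x-x_Q)/\delta$. Let $\tilde\theta$ be obtained from $\theta_{g_0}$ by Lemma \ref{lem.cut}, and let $g$ be the periodization of $\A\tilde\theta$. Choose $\phi=0$, and $f$ smooth with $f=1$ for $y\in3B$ and $f=0$ for $y\notin4B$. Then $\phd(x)=\delta\tilde\theta(y)$. Therefore $\nabla\theta_{g_0}\in L^q(B\cap Y)$, and (a) follows by a finite covering.
\end{proof}

\begin{remark}
The rate $\delta^{1/q}$ is optimal. In case (P), modify all cells within distance $\lambda\delta$ of $\partial\Om$, and take $g=0$ and $\phi=x_j$, where $\chi_j\ne0$. Then $\nabla w_j$ is at a positive distance in $L^2(Y)$ from the gradients of $\eM$-harmonic functions; otherwise $\chi_j$ would be $\eM$-harmonic on $\T$. So each modified cell inside $\Om$ contributes at least $c\delta^N$ to $\int_\Om|\nabla\phd-E^\delta|^q$, and there are at least $c\delta^{1-N}$ of them.\hfill\P
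\end{remark}

\section{Homogenization of the coupled system}\label{sec.hom}

In general $\Sd\notin L^2$, so we define the displacement by transposition, in the spirit of \cite{Stampacchia}. For $b\in L^\infty(\Om;\R^N)$, let $v_b^\delta\in H^1_0(\Om;\R^N)$ solve $\dvg L^\delta\nabla v^\delta_b=b$. We call $\ud\in L^1(\Om;\R^N)$ a \emph{solution} if, for every such $b$,
\begin{equation}\label{eq.transp}
\Sd\cdot\nabla v_b^\delta\in L^1(\Om)\qquad\mbox{and}\qquad\int_\Om\ud\cdot b=\int_\Om\Sd\cdot\nabla v^\delta_b.
\end{equation}
A solution is unique, and it is the usual $H^1_0$-solution if $\Sd\in L^2$.

A solution exists as soon as the integrability in \eqref{eq.transp} holds for all $b$. Indeed, let $u_n\in H^1_0$ be the displacement produced by the truncated stress $\Sd\mathbf 1_{\{|\Sd|\le n\}}$. By dominated convergence, $\int u_n\cdot b\to\int\Sd\cdot\nabla v_b^\delta$ for all $b$. Since $L^1$ is weakly sequentially complete, $u_n$ converges weakly in $L^1$ to a solution.

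Assume (W). By \eqref{eq.locW}, the trilinear form
\[\B(p,p',v):=\int_YM(\nabla p\odot\nabla p')\cdot\nabla v\,dy\]
satisfies $|\B(p,p',v)|\le C[p][p'][v]$. For a matrix $\xi$, let $W_\xi$ solve $\dvg L\nabla W_\xi=0$ with $W_\xi-\xi y$ periodic. The formula
\begin{equation}\label{eq.Z}
Z(x)\cdot\xi:=\int_YM(y)(E(x,y)\otimes E(x,y))\cdot\nabla W_\xi(y)\,dy
\end{equation}
then makes sense. It defines a quadratic expression in $(\nabla\ph,f)$, namely the effective stress $M^h(\nabla\ph\otimes\nabla\ph)+2fN^h\nabla\ph+P^hf^2$ of \cite{FGL}. Let $u\in H^1_0(\Om;\R^N)$ solve
\begin{equation}\label{eq.u}
\dvg(L^h\nabla u+Z)=0.
\end{equation}
We now show that $\ud$ exists and compare it with $u$.

Fix $b$ with $\|b\|_{L^\infty}\le1$. Let $v\in H^1_0\cap W^{2,s}$ solve $\dvg L^h\nabla v=b$, so that $\int u\cdot b=\int Z\cdot\nabla v$. Apply Lemma \ref{lem.two} to $v^\delta_b$, and denote the functions in \eqref{eq.blow} by $v_Q$, $\bar v_Q=W_{\nabla v(x_Q)}$ and $r'_Q$. Since $\dvg L\nabla r_Q'=\delta b(x_Q+\delta\,\cdot)$, we have, uniformly in $b$,
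\begin{equation}\label{eq.adj}
[\bar v_Q]\le C,\qquad\|\nabla v_b^\delta\|_{L^2(\Gamma_\delta)}^2+\sum_Q|Q|[r'_Q]^2\le C\delta,\qquad\|\A r_Q'\|_{L^\infty}\le\delta.
\end{equation}

Consider the boundary layer first. In case (G), $\Sd=0$ there. In case (P), use \eqref{eq.locW} with $(K,O)=(K_0,Y)$ and Proposition \ref{prop.lip} in the unmodified cells, and \eqref{eq.matrix} elsewhere. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.layer}
\int_{\Gamma_\delta}|\Sd\cdot\nabla v^\delta_b|\le C|\Gamma_\delta|^{1/2}\|\nabla v_b^\delta\|_{L^2(\Gamma_\delta)}+C\delta|\Gamma_\delta|\le C\delta.
\end{equation}
In an interior cell, $\Sd\cdot\nabla v^\delta_b$ is integrable by \eqref{eq.locW}, with integral $|Q|\B(p_Q,p_Q,v_Q)$. So $\ud$ exists. We expand
\begin{align*}
\B(p_Q,p_Q,v_Q)={}&\B(\bar p_Q,\bar p_Q,\bar v_Q)+\big\{2\B(\bar p_Q,r_Q,\bar v_Q)+\B(\bar p_Q,\bar p_Q,r'_Q)\big\}\\
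&+\big\{\B(r_Q,r_Q,\bar v_Q)+\B(p_Q+\bar p_Q,r_Q,r_Q')\big\},
\end{align*}
multiply by $|Q|$, and sum each of the three groups over the interior cells.

The last group is at most $C([r_Q]^2+[r_Q][r_Q'])$ in absolute value. By \eqref{eq.cells} and \eqref{eq.adj}, it contributes $O(\delta)$.

The middle group is a finite sum of terms $k(x_Q)\ell(r_Q)$ and $k(x_Q)\ell(r'_Q)$. Each $k$ is a product of two functions among the $c_j$ and the components of $\nabla v$, so it is bounded in the algebra $W^{1,s}(\Om)$. Each $\ell$ is a fixed linear form, $\B(w_j,\cdot,W_\xi)$ or $\B(w_i,w_j,\cdot)$, and $|\ell(r)|\le C[r]$. View $\ell$ as a function of $(\nabla r,\A r)$ and extend it to $L^2\times L^\infty$ by the Hahn--Banach theorem. We find $T\in L^2(3Y)$ such that
\[\Big|\ell(r)-\int_{3Y}T\cdot\nabla r\Big|\le C\|\A r\|_{L^\infty(3Y)}.\]
By \eqref{eq.weak} and the last estimates in \eqref{eq.cells} and \eqref{eq.adj}, this group also contributes $O(\delta)$.

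The first term equals $(\bar Z\cdot\nabla v)(x_Q)$, where $\bar Z$ is defined as $Z$ with $\bar\ph$ in place of $\ph$. Since $\bar Z\cdot\nabla v$ is bounded in $W^{1,s}(\Om)$, its Riemann sum is $\int_\Om\bar Z\cdot\nabla v+O(\delta)$ by \eqref{eq.morrey}. By \eqref{eq.rho}, this is $\int_\Om u\cdot b+O(\rho_\delta)$.

Altogether $|\int_\Om(\ud-u)\cdot b|\le C\rho_\delta$, uniformly in $b$. This is the main part of the following theorem.

\begin{theorem}\label{thm.main}
Let $\e,L,M$ be bounded measurable tensors as in Section \ref{sec.two}, and adopt {\rm(P)} or {\rm(G)}. The following are equivalent.
\begin{itemize}
\item[(a)] Condition {\rm(W)} holds.
\item[(b)] For some $\delta$, a solution $\ud$ exists for all data \eqref{hyp.data}.
\item[(c)] For all data, $\ud$ exists for all small $\delta$, the integral \eqref{eq.Z} converges absolutely, and the solution $u$ of \eqref{eq.u} satisfies
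\[\|\ud-u\|_{L^1(\Om)}\le C\rho_\delta.\]
In particular $\ud\to u$ in $L^1$, at the rate $\delta$ if $f\in H^2(\Om)$ or $g=0$.
\end{itemize}
\end{theorem}

\begin{proof}
It remains to see that (b) implies (a). Given a periodic charge $g_0$ and force $b_0$, choose $B$, $Q$ and the data as in Step 2 of the proof of Theorem \ref{thm.Lq}. Let $\tilde\Theta$ be obtained from $\Theta_{b_0}$ by Lemma \ref{lem.cut}, and set $b(x):=\delta^{-1}(\A\tilde\Theta)(y)$. Then $\phd=\delta\tilde\theta(y)$ and $v_b^\delta=\delta\tilde\Theta(y)$. By \eqref{eq.transp}, $M(\nabla\theta_{g_0}\otimes\nabla\theta_{g_0})\cdot\nabla\Theta_{b_0}$ is integrable on $B\cap Y$. Finitely many such balls cover $Y$.
\end{proof}

For displacements of finite energy we obtain the following.

\begin{theorem}\label{thm.H1}
If {\rm(R$_4$)} holds, then for all $L$, $M$ and all data, $\ud\in H^1_0(\Om;\R^N)$ and $\ud\rightharpoonup u$ in $H^1$. Conversely, let $Me=(\tr e)\Id$. If, for some $L$ and some $\delta$, system \eqref{eq.system} has a distributional solution with $\ud\in H^1$ for all data, then {\rm(R$_4$)} holds.
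\end{theorem}

\begin{proof}
By Theorem \ref{thm.Lq}, $\Sd$ is bounded in $L^2$, so $\ud$ is bounded in $H^1_0$. Theorem \ref{thm.main} identifies the limit. For the converse, the equation gives $\nabla(\mathbf 1_{D_\delta}|\nabla\phd|^2)\in H^{-1}(\Om)$. The Lions--Ne\v cas lemma then yields
\begin{equation}\label{eq.necas}
\|\nabla\phd\|^2_{L^4(D_\delta)}\le C\big(\|\nabla\ud\|_{L^2(\Om)}+\|\nabla\phd\|^2_{L^2(\Om)}\big),
\end{equation}
and Theorem \ref{thm.Lq} applies.
\end{proof}

\begin{remark}
The rate $\delta$ is optimal. Take $\e$ and $L$ constant, $g=0$ and $\phi=x_1$, so that $\phd=x_1$ and $u=0$. In an interior cell, $u_Q:=\delta^{-1}\ud(x_Q+\delta\,\cdot)$ solves $\dvg L\nabla u_Q=-\dvg M(e_1\otimes e_1)$. If the right-hand side is not zero in $Y$, a fixed test function gives $\|u_Q\|_{L^1(Y)}\ge c$. Hence $\|\ud-u\|_{L^1}\ge c\delta$.\hfill\P
\end{remark}

\begin{remark}
For the media of \cite{FGL}, (R$_\infty$) holds by \cite{LV}. If instead $L$ is piecewise H\"older with $C^{1,\alpha}$ interfaces, then $\nabla\Theta_b\in L^\infty$ by \cite{LN}. So (W) holds for \emph{every} $\e$ and $M$, which adds charges and a rate to the linear case of \cite{DGJ2}. The proofs are unchanged for a finite sum of charges $\sum_pg_p^\delta f_p$, as needed for the active charges of \cite[Section 5]{FGL}.\hfill\P
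\end{remark}

\section{The case of rough inclusions}\label{sec.ex}

We now check the conditions in situations where neither $\e$ nor $L$ has smooth interfaces. In the plane, $J$ is the rotation by $\pi/2$.

\begin{proposition}\label{prop.ex}
{\rm(i)} If $N=2$ and $\beta/\gamma<4$, then {\rm(R$_4$)} holds. The constant $4$ is optimal.

{\rm(ii)} Let $I\Subset Y$ be a Lipschitz domain with connected boundary, and let $\e$ be constant and isotropic in $I$ and in $Y\setminus I$, with any contrast. Then {\rm(R$_q$)} holds for $q=2N/(N-1)$. In particular, {\rm(R$_4$)} holds if $N=2$.

{\rm(iii)} In {\rm(ii)}, let $N=3$, and let $L$ be isotropic, with positive Lam\'e constants $(\lambda_1,\mu_1)$ in $I$ and $(\lambda_2,\mu_2)$ outside. If $(\lambda_1-\lambda_2)(\mu_1-\mu_2)\ge0$, then {\rm(W)} holds for every $M$.

{\rm(iv)} There are planar media for which {\rm(W)} fails.
\end{proposition}

\begin{proof}
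\step1 For (i), normalize $\beta=1/\gamma=\kappa<2$, and set $k:=\frac{\kappa-1}{\kappa+1}<\frac13$. Define $\theta^*$ by $\nabla\theta^*=J(\e\nabla\theta_g-\tau)$. Then $U:=\theta_g+i\theta^*$ satisfies $|\bar\partial U|\le k|\partial U|+|\tau|$. For a cut-off $\eta$ we thus have $\bar\partial(\eta U)-\mu\,\partial(\eta U)=h$, where $|\mu|\le k$, $h\in L^4$, and $\mu,h$ have compact support. Let $\mathcal S$ be the Beurling transform. By \cite{AIS}, $1-\mu\mathcal S$ is invertible on $L^q(\C)$ for $2\le q<1+1/k$, hence for $q=4$. The $L^4$-solution $(1-\mu\mathcal S)^{-1}h$ has compact support, so it coincides with the $L^2$-solution $\bar\partial(\eta U)$. Therefore $\nabla(\eta U)\in L^4$. (For equations without source, this use of Beltrami operators goes back to \cite{LeN}.)

\step2 For (ii) and (iii) we use two results on layer potentials. In the scalar case, $t-\mathcal K^*$ is invertible on $L^2(\partial I)$ for real $|t|>\frac12$, where $\mathcal K^*$ is the Neumann--Poincar\'e operator \cite{EFV}. So any flux jump in $L^2(\partial I)$ is produced by a single layer potential with $L^2$ density. Under the assumptions of (iii), any jumps of displacement and traction in $H^1(\partial I)\times L^2(\partial I)$ are produced by two single layer potentials with $L^2$ densities, one for each phase \cite{ES}.

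Multiply $\theta_g$ or $\Theta_b$ by a cut-off supported in $Y$ and equal to $1$ near $\overline I$. These functions are $C^1$ away from $\partial I$, so the product solves the one-inclusion problem in $\R^N$ with a bounded source. Another solution is obtained by taking volume potentials, which are $C^1$, and correcting their jumps by single layer potentials. The difference of the two is an entire solution. In the scalar case it grows at most logarithmically, so it is constant by the De Giorgi--Nash theorem. In the elastic case it decays and has finite energy, so it vanishes.

Finally, the trace maps $W^{1,2N/(N+1)}(\R^N)$ into $L^2(\partial I)$. An $L^2$ density on $\partial I$ therefore belongs to $W^{-1,2N/(N-1)}$, and the gradient of its potential is locally in $L^{2N/(N-1)}$. This proves (ii). In case (iii), both $\nabla\theta_g$ and $\nabla\Theta_b$ are in $L^3$, and (W) follows from H\"older's inequality.

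\step3 For the negative statements, take near the origin Meyers' coefficient \cite{Meyers}, $\e=\kappa\,e_r\otimes e_r+\kappa^{-1}e_\vartheta\otimes e_\vartheta$. It admits the solution $p=r^{1/\kappa}\cos\vartheta$. For $\kappa=2$ the contrast is $4$ and $\nabla p\notin L^4$, so (R$_4$) fails by \eqref{eq.locq}. For $\kappa=3$, take also $Le\cdot e=9e_{rr}^2+2e_{r\vartheta}^2+e_{\vartheta\vartheta}^2$, which admits the solution $v=r^{1/3}e_r$. With $Me=(\tr e)\Id$ and $p'=p$, the integrand in \eqref{eq.locW} is $|\nabla p|^2\dvg v\ge cr^{-2}$. So (W) fails.
\end{proof}

\section{The role of the classical correctors}\label{sec.cl}

For a given charge, the effective tensors involve only $\chi_1,\dots,\chi_N$ and $\theta_g$. They are defined for all $L$ and $M$ when these functions are in $W^{1,4}$. We ask whether this alone gives the conclusion of Theorem \ref{thm.H1}.

\subsection{Uncharged planar media}

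Let $N=2$. To an $\e$-harmonic function $p$ on a simply connected domain we associate $p^\C:=p+ip^*$, where $\nabla p^*=J\e\nabla p$. This map is quasiregular. By Sto\"\i low's factorization \cite{AIM}, either it is constant or it has positive local degree at every point. For $\xi\in\R^2$, write $w_\xi^\C:=\xi_1w_1^\C+\xi_2w_2^\C$. The injectivity of these maps for periodic media is due to Alessandrini and Nesi \cite{AN}. We use the fact that injectivity survives the addition of a small solution.

\begin{lemma}\label{lem.plane}
Let $V$ be an open disc or square, let $K\subset V$ be compact, and let $p,w_1,w_2$ be $\e$-harmonic near $\overline V$. Assume that, for all $x\in K$ and $|\xi|=1$, the curve $w^\C_\xi(\partial V)$ winds once around $w_\xi^\C(x)$ and stays at distance at least $m>0$ from it. Then
\[|\nabla p|\le Cm^{-1}(\osc_Vp^\C)\,|\nabla w|\quad\mbox{a.e.\ in }K,\]
where $w=(w_1,w_2)$ and $C$ depends only on $\beta$.
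\end{lemma}

\begin{proof}
Fix $x\in K$ and $x'\in V\setminus\{x\}$, and let $m|\xi|>\osc_Vp^\C$. Put $F:=w_\xi^\C-p^\C$. By homotopy, $F(\partial V)$ winds once around $F(x)$. As $F$ is quasiregular, it takes the value $F(x)$ only once in $V$, so $F(x')\ne F(x)$.

For $p=0$, this says that the real-linear map $\xi\mapsto w^\C_\xi(x')-w_\xi^\C(x)$ from $\R^2$ to $\C$ is injective. It is thus onto. For general $p$, we can then choose $\xi$ such that
\[p^\C(x')-p^\C(x)=w_\xi^\C(x')-w^\C_\xi(x),\]
and by the first paragraph $m|\xi|\le\osc_Vp^\C$. Divide by $|x'-x|$ and let $x'\to x$ along the coordinate axes.
\end{proof}

For the periodic correctors, $w_\xi^\C$ differs by $O(|\xi|)$ from the map $y\mapsto\xi\cdot y+i\,J\e^h\xi\cdot y$, whose determinant is $\e^h\xi\cdot\xi>0$. The assumption of the lemma therefore holds for $K=\overline{B_R}$ and $V=B_{2R}$ when $R$ is large. By the proof, each $w^\C_\xi$, $\xi\neq0$, is injective on $\R^2$, and it preserves orientation. By compactness, the assumption then holds for every pair $K\subset V$. Since $p$ and $p^*$ both solve elliptic equations, $\osc_Vp^\C\le C\|\nabla p\|_{L^2(O)}$ if $V\Subset O$. Hence, for a square $O$ and a compact $K\subset O$,
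\begin{equation}\label{eq.point}
|\nabla p|\le C\|\nabla p\|_{L^2(O)}|\nabla w|\quad\mbox{a.e.\ in }K,\qquad\mbox{whenever }\dvg\e\nabla p=0\mbox{ in }O.
\end{equation}

\begin{theorem}\label{thm.plane}
Let $N=2$ and $g=0$. For every measurable $\e$,
\[|\nabla\phd(x)|\le C|\nabla w(x/\delta)|\quad\mbox{a.e.\ in }\Om_\delta.\]
The estimates of Theorem \ref{thm.Lq}{\rm(c)} hold for all $\phi$ if and only if $\nabla\chi_1,\nabla\chi_2\in L^q(\T)$. Moreover, $\ud\rightharpoonup u$ in $H^1$ for all $L,M,\phi$ if and only if $\nabla\chi_1,\nabla\chi_2\in L^4(\T)$. In that case $\|\ud-u\|_{L^1}\le C\delta$.
\end{theorem}

\begin{proof}
The pointwise bound is \eqref{eq.point} for $p_Q$. If $\nabla w\in L^q$, then \eqref{eq.point} gives \eqref{eq.locq} for $\e$-harmonic $p$. For $q=4$ it also gives \eqref{eq.locW} for $\e$-harmonic $p,p'$. When $g=0$, the sufficiency proofs in Sections \ref{sec.imp} and \ref{sec.hom} use these estimates for such functions only.

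Conversely, let $\phi=x_j$, so that $\bar p_Q=w_j$, and let $\nabla\phd$ be bounded in $L^q(\Om_\delta)$. By \eqref{eq.cells} and Chebyshev's inequality, for each $\delta$ some interior cell satisfies both $\|\nabla p_Q\|_{L^q(Y)}\le C$ and $[p_Q-w_j]\le C\delta^{1/2}$. Letting $\delta\to0$ gives $\nabla w_j\in L^q$; lower bounds of this kind are due to Lipton \cite{Lipton}. By \eqref{eq.necas}, the argument applies with $q=4$ if $\ud$ is bounded in $H^1$ for $Me=(\tr e)\Id$.
\end{proof}

\begin{remark}
Lemma \ref{lem.plane} does not use periodicity. Consider an uncharged planar medium that is only stationary and ergodic, with rescaled harmonic coordinates $w^\delta:=\delta w(\cdot/\delta)$. Almost surely, $\phd$, $w^\delta$ and their normalized conjugates converge locally uniformly to their homogenized counterparts. Apply the lemma to $p=\phd-\nabla\ph(x_0)\cdot w^\delta$, with $K=\overline{B_r(x_0)}$ and $V=B_{2r}(x_0)\Subset\Om$. For small $\delta$ we have $m\ge cr$ and $\osc_Vp^\C\le Cr^2$. As $r$ is arbitrary,
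\[\Big|\nabla\phd-\sum_j\partial_j\ph\,\nabla w_j^\delta\Big|\le o(1)\,|\nabla w^\delta|\quad\mbox{locally uniformly in }\Om.\]
By the ergodic theorem, the corrector result holds in $L^q_{\rm loc}$ as soon as $\mathbb E|\nabla w|^q<\infty$. No mixing assumption is involved, in contrast with \cite[Appendix A]{FGL}.\hfill\P
\end{remark}

\subsection{Two counterexamples}

Neither assumption of Theorem \ref{thm.plane} can be removed. We suppose that $0\in\Om$.

\begin{theorem}\label{thm.counter}
{\rm(i)} For $N=2$, there are a particulate $\e$ and a Lipschitz $g$ such that $\chi_1,\chi_2,\theta_g$ are Lipschitz, while $\nabla\phd\notin L^4(\Om_\delta)$ for $f=|x|^2$, every $\phi$ and every small $\delta$.

{\rm(ii)} For $N=3$, there is a particulate $\e$, smooth except at one point of $\T$, such that $\chi_1,\chi_2,\chi_3$ are Lipschitz and the following holds. For $g=0$ and any sequence $\delta_n\to0$, there is a smooth $\phi$ such that $\nabla\ph^{\delta_n}\notin L^4(\Om_{\delta_n})$ for all large $n$.

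In both cases, by \eqref{eq.necas}, there is no displacement in $H^1$ when $Me=(\tr e)\Id$.
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
We place field concentrators in a region that is shielded from applied fields, but not from nearby charges. The size of the cell being immaterial, we work in $(-2,2)^2$.

Let $\Psi_0(y):=|y|^{20}y$ in the unit disc and $\Psi_0(y):=y$ outside. For $k\ge1$, let $r_k:=4^{-k}$ and $U_k:=B_{r_k/4}(r_ke_1)$. Let $\Psi_1$ be the identity outside the discs $U_k$. In $U_k$, let it be the radial map about the center that acts on the normalized radius $t\in[0,1]$ by
\[t\mapsto\min(t^{1/3},r_k^{-20}t).\]
On the concentric disc $U_k'$ of radius $r_k^{31}/4$, it is a dilation of ratio $r_k^{-20}$. The map $\Psi:=\Psi_0\circ\Psi_1$ is quasiconformal. It is also Lipschitz, since $|\nabla\Psi_1|\le Cr_k^{-20}$ and $|\nabla\Psi_0|\le Cr_k^{20}$ on $U_k$. Set
\[\e:=\det\nabla\Psi\;(\nabla\Psi)^{-1}(\nabla\Psi)^{-T}.\]
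The $\e$-harmonic functions are the harmonic functions composed with $\Psi$. They are therefore locally Lipschitz, and $w_j$ is the $j$-th component of $\Psi$ up to a constant. Note that $\e$ is the pull-back by $\Psi_1$ of $\e_0$, where $\e_0=\frac1{21}e_r\otimes e_r+21e_\vartheta\otimes e_\vartheta$ in the unit disc. On radial functions, $\dvg\e_0\nabla=\frac1{21}\triangle$.

Take $\zeta\in C_c^\infty((\frac32,2))$, nonnegative and not zero, and set
\[\theta(y):=\sum_{k\ge1}r_k^3\,\zeta(|y|/r_k),\qquad g:=\tfrac1{21}\triangle\theta.\]
Both functions are Lipschitz, and they vanish on the annuli $\{\frac34r_k<|y|<\frac54r_k\}\supset U_k$. So $\theta_g=\theta$ up to a constant.

Let $p_0$ be a $C^1$ radial solution of $\triangle p_0=|y|^2\triangle\theta$. For $\frac34r_k<r<\frac54r_k$,
\[2\pi r\,p_0'(r)=\int_{B_r}|y|^2\triangle\theta=4\int_{B_r}\theta\ge cr_k^5.\]
The function $p:=p_0\circ\Psi_1$ is in $H^1$ and solves $\dvg\e\nabla p=|y|^2g$ in the unit disc. On $U_k'$ we have $|\nabla p|\ge cr_k^{-16}$, so $\int_{U_k'}|\nabla p|^4\ge cr_k^{-2}$. Thus $\nabla p\notin L^4$ near $0$. Finally, $\delta^{-1}\phd(\delta y)-\delta^2p(y)$ is $\e$-harmonic, hence locally Lipschitz.
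\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We build a point singularity with exactly one singular mode, and arrange that no corrector excites it.

\step1 Let $\mathbb S$ be the unit sphere and $0<t<1$. Let $m$ be a smooth even function of $\omega_3$, $\omega\in\mathbb S$, nondecreasing in $|\omega_3|$, with $m=t$ for $|\omega_3|\le\frac14$ and $m=1$ for $|\omega_3|\ge\frac12$. Denote by $0=\nu_0<\nu_1\le\nu_2\le\dots$ the eigenvalues of $-\dvg_{\mathbb S}(m\nabla_{\mathbb S}\psi)=\nu m\psi$, and by $\psi_k$ the eigenfunctions.

Suppose that $\psi$ has zero mean on both caps $\{\pm\omega_3>\frac12\}$. Then Poincar\'e's inequality holds for $\psi$ on each cap $\{\pm\omega_3>h\}$, $0\le h\le\frac12$, with a uniform constant. Integrating over the superlevel sets of $m$, we get $\int m\psi^2\le C\int m|\nabla_{\mathbb S}\psi|^2$. Hence $\nu_2\ge\nu_*>0$, with $\nu_*$ independent of $t$.

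The test function $\min(4\omega_3,1)$ shows that the first Dirichlet eigenvalue of the upper hemisphere is at most $Ct$. For small $t$, this eigenvalue is therefore $\nu_1$. We may take $\psi_1$ axisymmetric, odd in $\omega_3$, and positive for $\omega_3>0$. Put $\Lambda:=2/\nu_*$, fix $t$ so that $\Lambda\nu_1\le\frac5{16}$, and define
\[\e_0(y):=m(\omega)\big(\omega\otimes\omega+\Lambda(\Id-\omega\otimes\omega)\big),\qquad\omega=y/|y|.\]

An $\e_0$-harmonic function $p\in H^1(B_{1/8})$ has an expansion $\sum_ka_k|y|^{\alpha_k}\psi_k(\omega)$, where $\alpha_k\ge0$ and $\alpha_k(\alpha_k+1)=\Lambda\nu_k$. Thus $0<\alpha_1\le\frac14$, and $\alpha_k\ge1$ for $k\ge2$. The coefficient $a_1$ is a positive multiple of
\[\mathfrak s(p):=\int_{\mathbb S}m(\omega)\,p(\omega/8)\,\psi_1(\omega)\,d\omega.\]
If $\mathfrak s(p)=0$, then $\|p(r\,\cdot)-a_0\psi_0\|_{L^2(\mathbb S)}\le Cr$, and interior estimates on dyadic annuli show that $\nabla p$ is bounded near $0$. If $\mathfrak s(p)\ne0$, then $\int|\nabla p|^4\ge c\int_0^{1/8}r^{4\alpha_1-2}dr=\infty$.

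\step2 Let $\mathcal C$ be the convex set of periodic permittivities that equal $\e_0$ in $B_{1/8}$ and are invariant under the rotation by $\pi$ about the $y_3$-axis. In $\mathcal C$, $w_1$ and $w_2$ are odd under that rotation, so $\mathfrak s(w_1)=\mathfrak s(w_2)=0$. We claim that $\mathfrak s(w_3)$ takes both signs. The idea of reversing a field with interlocked conductors comes from \cite{BMN}.

For small $h>0$, consider the slabs $\{\frac14\le\pm y_3\le\frac38\}$ and the shells $\{\frac18\le|y|\le\frac5{32},\ \pm\omega_3\ge h\}$. Join the upper slab to one shell by two symmetric tubes near the plane $y_2=0$. Join the lower slab to the other shell by two symmetric tubes near the plane $y_1=0$. The tubes run between the slabs and avoid $B_{1/8}$ and the $y_3$-axis. Either pairing gives two disjoint connected sets $P_\pm$, where $P_+$ contains the upper slab. Outside $B_{1/8}$, set $\e=n\Id$ on $P_+\cup P_-$ and $\e=\Id$ elsewhere.

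As $n\to\infty$, the energies increase and their minima stay bounded. So $w_3$ converges weakly in $H^1(Y)$ to the minimizer $w_\infty$ among the functions that differ from $y_3$ by a periodic function and take constant values $z_\pm$ on $P_\pm$. For a given $D=z_+-z_-$, the least energy is $cD^2+4(1-D)^2$ with $c>0$; the second term comes from the layer $\frac38<y_3<\frac58$. Hence $D>0$ for $w_\infty$. By truncation, $z_-\le w_\infty\le z_+$ between the slabs. On $\partial B_{1/8}$, the function $(2w_\infty-z_+-z_-)/D$ is thus bounded by $1$. For $|\omega_3|\ge h$ it equals $\operatorname{sign}\omega_3$ in one pairing and $-\operatorname{sign}\omega_3$ in the other. Taking $h$ small and then $n$ large proves the claim.

Correctors depend continuously in $H^1$ on $\e$, for a.e.\ convergence with fixed ellipticity bounds. So we may replace the two media by members of $\mathcal C$ that are smooth away from $\Z^3$ and equal to $\Id$ near $\partial Y$, without changing the signs. Some convex combination of them has $\mathfrak s(w_3)=0$. This is our $\e$. By Step 1, its correctors are Lipschitz.

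\step3 Fix a small $\delta$, and put $\mathfrak s_\delta(\zeta):=\mathfrak s(\zeta(\delta\,\cdot))$. Suppose that $\mathfrak s_\delta(\phd)=0$ for all smooth $\phi$. By density, $\mathfrak s_\delta$ vanishes on all $\ed$-harmonic functions in $H^1(\Om)$. Define $G\in H^1_0(\Om)$ by $\int_\Om\ed\nabla G\cdot\nabla\zeta=\mathfrak s_\delta(\zeta)$ for $\zeta\in H^1_0(\Om)$. As in Lemma \ref{lem.cut}, this identity extends to $\zeta\in H^1(\Om)$. So $G$, extended by zero, is $\ed$-harmonic in $\R^3\setminus\partial B_{\delta/8}$.

Since $\ed$ is smooth away from a discrete set, unique continuation gives $G=0$ outside $B_{\delta/8}$. Then $\mathfrak s_\delta(G)=0$, and the choice $\zeta=G$ gives $G=0$. This is absurd, because $\mathfrak s_\delta\ne0$ on $H^1_0(\Om)$.

Thus each map $\phi\mapsto\mathfrak s_{\delta_n}(\ph^{\delta_n})$, for $n$ large, is a nonzero continuous linear form on $C^\infty(\R^3)$. By Baire's theorem, some $\phi$ lies in none of their kernels. Step 1 concludes the proof.
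\end{proof}

\appendix

\section{Extension to inclusions that meet the boundary}

In this appendix nothing is modified: $\ed=\e(x/\delta)$ and $M^\delta=M(x/\delta)$ in all of $\Om$.

For rough inclusions, (R$_4$) is then no longer sufficient. Let $N=2$, and let $\Om\subset\{x_2>0\}$ coincide with that half-plane near $0$. Let $\e=n\Id$ in a small square contained in $\{y_2\ge|y_1|\}$ with a vertex at $0$, and $\e=\Id$ elsewhere. Proposition \ref{prop.ex} gives (R$_4$). For $g=0$ and $\phi=x_2$, $\phd$ is positive. Its expansion near $0$ therefore contains the first mode $r^\alpha\psi(\vartheta)$, where
\[\alpha^2=\min_{\psi\in H^1_0(0,\pi)}\frac{\int\e\,\psi'^2}{\int\e\,\psi^2}\le\frac Cn.\]
So $\nabla\phd\notin L^4(\Om)$ for large $n$. Smooth interfaces behave better.

\begin{theorem}
Let $\e$ take two constant values, separated by a compact $C^1$ hypersurface of $\T$. Then, for all $L$, $M$ and all data, the unmodified problem satisfies
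\[\|\nabla\phd-E^\delta\|_{L^4(\Om)}\le C\rho_\delta^{1/4},\qquad\ud\rightharpoonup u\ \mbox{ in }H^1,\qquad\|\ud-u\|_{L^1(\Om)}\le C\rho_\delta.\]
\end{theorem}

For a fixed geometry, $W^{1,q}$ regularity with some $q>3$ is proved in \cite{ERS}. We need $q=4$, uniformly in the angle of contact, including tangential contact.

\begin{proof}
It suffices to show that
\begin{equation}\label{eq.app}
\int_{\Om\cap B_\delta(x)}|\nabla\phd|^4\le C\delta^N,\qquad x\in\overline\Om.
\end{equation}
Indeed, (R$_4$) then holds by Theorem \ref{thm.Lq}, and $\int_{\Gamma_\delta}|\nabla\phd|^4\le C\delta$. With \eqref{eq.adj}, this gives $\int_{\Gamma_\delta}|\Sd\cdot\nabla v_b^\delta|\le C\delta$. The rest of Sections \ref{sec.imp} and \ref{sec.hom} is unchanged.

\step1 Let $H:=\{y_N>0\}$. A \emph{model coefficient} $A$ takes two constant symmetric values on the two sides of a hyperplane $\Pi$. We claim that there are $q>4$ and $C$, depending only on $N$ and the ellipticity bounds, with the following property. If $B$ is a ball, $\dvg A\nabla v=0$ in $H\cap2B$, and $v=0$ on $\partial H\cap2B$, then
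\begin{equation}\label{eq.model}
\Big(\fint_B\mathbf 1_H|\nabla v|^q\Big)^{1/q}\le C\Big(\fint_{2B}\mathbf 1_H|\nabla v|^2\Big)^{1/2}.
\end{equation}

Extend $v$ by odd reflection. We use the interior Lipschitz estimate for coefficients that are measurable in one variable and smooth in the others \cite{Dong}. It settles the case where $\Pi$ is parallel to $\partial H$. Otherwise, let $(r,\vartheta)$ be polar coordinates about the edge $\Pi\cap\partial H$. The reflected coefficient depends only on $\vartheta$, so the same estimate, used in these coordinates, gives
\begin{equation}\label{eq.away}
|\nabla v(y)|^2\le C\fint_{B_t(y)}|\nabla v|^2\qquad\mbox{if }t\le r(y)/2\mbox{ and }B_t(y)\subset2B.
\end{equation}

Next we construct a positive solution $h=r^\alpha\psi(\vartheta)$ in $H$ that vanishes on $\partial H$. This is a planar problem in two adjacent sectors. In each sector, a linear map of bounded distortion that fixes the common ray pointwise reduces the coefficient to $a_i\Id$, with $a_i$ bounded above and below. The new openings are $\omega_i\in(0,\pi)$. In the new coordinates, with angles measured from the common ray, take $h=r^\alpha\sin(\alpha(\omega_i-|\vartheta|))/\sin(\alpha\omega_i)$. The fluxes match if
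\[a_1\cot(\alpha\omega_1)+a_2\cot(\alpha\omega_2)=0.\]
This equation has a root with $\frac\pi2\le\alpha\max_i\omega_i<\pi$, so $\frac12<\alpha\le C$. In fact $\alpha\ge\alpha_0$ for a uniform $\alpha_0\in(\frac12,1)$. Otherwise, along a sequence, $\alpha\to\frac12$ and, say, $\omega_2\to\pi$. The original openings add up to $\pi$, so $\omega_1\to0$. The first cotangent then tends to $+\infty$ and the second to $0$, a contradiction.

Normalize $\max\psi=1$, and let the radius of $B$ and the average on the right of \eqref{eq.model} equal $1$. The Carleson estimate and the boundary Harnack principle \cite{CFMS} give $|v|\le Ch\le Cr^{\alpha_0}$ at the points of $H\cap\frac32B$ near the edge. By Caccioppoli's inequality and \eqref{eq.away}, $|\nabla v|\le C(1+r^{\alpha_0-1})$ in $B$. This proves \eqref{eq.model} for $4<q<2/(1-\alpha_0)$.

\step2 Blow up $\phd-\phi$ at scale $\delta$ around a point of $\overline\Om$, and flatten the boundary if it is near. We obtain a function $v$ that vanishes on $\partial H$ and solves $\dvg A\nabla v=\dvg G$ locally in $H$, with $G$ bounded. Because the interface is $C^1$, on each ball of radius $t$ the coefficient $A$ differs from a model coefficient by $o(1)$ in mean as $t\to0$. This is uniform in $\delta$ and in the point.

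On a small ball $B$, let $v_B$ solve the homogeneous model equation in $H\cap3B$ with the boundary values of $v$. Extend all gradients by zero outside $H$, and put $I_B:=(\fint_{4B}|\nabla v|^2)^{1/2}$. The energy estimate, Meyers' estimate \cite{Meyers} and \eqref{eq.model} give
\[\Big(\fint_{2B}|\nabla(v-v_B)|^2\Big)^{1/2}\le o(1)\,I_B+C,\qquad\Big(\fint_{2B}|\nabla v_B|^q\Big)^{1/q}\le CI_B+C.\]
By the real-variable lemma of Caffarelli and Peral \cite{CP}, in the form of \cite[Section 4.2]{Shen}, such a decomposition on all small balls implies a local $L^{q'}$ bound on $\nabla v$, for every $2<q'<q$, in terms of $1+\|\nabla v\|_{L^2}$. Taking $q'=4$ and using Proposition \ref{prop.lip}, we obtain \eqref{eq.app}.
\end{proof}

\end{document}
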